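\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\FS}{\mathrm{FS}_k}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title{Quantized Mabuchi geodesics after explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit of the Bergman geodesics with given real-analytic initial data beyond the time at which the Mabuchi geodesic explodes. It is the minimax solution, in the sense of symplectic topology, of a Hamilton--Jacobi equation. For entire data on a flag manifold, this holds as long as the complexified Hamiltonian flow exists. On a general polarised manifold it holds under a bound on this flow which allows caustics. Some restriction is necessary: for a quadratic velocity on the round sphere, the Bergman geodesics have no limit at large times.

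The proof extends the map ${\rm Hilb}_k$ and Tian's approximation theorem from Kähler potentials to generating functions. It also gives the exponential growth rate of non-unitary Berezin--Toeplitz propagators past caustics.
\end{abstract}

\section{Setting and main results}

\subsection{The initial value problem and its quantization}

Let $M$ be a compact connected complex manifold of dimension $d$, and let $L\to M$ be a positive line bundle with a real-analytic Hermitian metric. In a holomorphic frame $\mathbf e$ we write $|\mathbf e|^2=e^{-\varphi}$ and $\omega=i\partial\overline\partial\varphi$. Let $\mathcal H$ be the set of smooth functions $\ell$ such that $\omega_\ell=\omega+i\partial\overline\partial\ell>0$. The initial value problem for the geodesics of the Mabuchi metric on $\mathcal H$ \cite{Ma,Se,Do} is
\begin{equation}\label{eq:geod}
\ddot\phi=|\partial\dot\phi|^2_{\omega_\phi},\qquad \phi(0)=0,\qquad\dot\phi(0)=f.
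\end{equation}
For real-analytic $f$, it has a smooth solution on a maximal interval $[0,t_*)$. We call $t_*$ the explosion time.

On $V_k=H^0(M,L^{\otimes k})$, let ${\rm Hilb}_k(\ell)$ be the norm $\|s\|_\ell^2=\int_M|s|^2e^{-k\ell}\omega^d$. The Berezin--Toeplitz operator $T_k^\ell(a)$ is multiplication by $a$ followed by the corresponding orthogonal projection onto $V_k$, and $T_k=T_k^0$. In the other direction, a Hermitian norm $H$ on $V_k$ defines the potential
\[
\FS(H)(x)=\frac1k\log\Big(k^{-d}\sup_{s\neq0}\frac{|s(x)|^2}{\|s\|_H^2}\Big).
\]
The quantization of \eqref{eq:geod} is the Bergman geodesic $\gamma_k$, with its potential $\phi_k$:
\begin{equation}\label{eq:bergman}
\|s\|^2_{\gamma_k(t)}=\langle e^{-tkT_k(f+k^{-1}f')}s,s\rangle_0,\qquad \phi_k(t)=\FS(\gamma_k(t)).
\end{equation}
Here $f'$ is a real subprincipal term. It is $0$ in \cite{RZ1} and $-\Delta f$ in \cite{DZ}.

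Rubinstein and Zelditch \cite{RZ1} proposed to solve \eqref{eq:geod} by letting $k\to\infty$ in \eqref{eq:bergman}. For torus-invariant data they showed that $\phi_k$ converges for all times to a Legendre transform, which stops solving the equation at $t_*$ \cite{RZ1,RZ2,RZ3}. Deleporte and Zelditch \cite{DZ} proved that $\phi_k\to\phi$ for general analytic data and small times. Their stated end goal is to understand the natural candidates for the geodesic after explosion, since $\phi_k$ is defined for all $t$. This is the subject of the present article. To our knowledge, the limit of $\phi_k(t)$ for $t>t_*$ had only been identified in the presence of symmetries.

\subsection{The complexified flow and its minimax}

Following \cite{Se,Do}, we give the real cotangent bundle $T^*M$ the complex structure in which the point $(x,\xi)$ has holomorphic coordinates $z=z(x)$ and $\zeta=\partial\varphi(x)+\xi^{1,0}$. The zero section is real-analytic and maximally totally real. Hence $f$ extends to a holomorphic function $p$ on a neighbourhood $\Omega$ of it. Before explosion, $\phi$ solves the Hamilton--Jacobi equation $\dot\phi=p(x,\dd\phi)$; see Lemma \ref{lem:HJ}.

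More generally, let $p_t$ be any holomorphic function on $\Omega$, smooth in $t\in[0,t_0]$, and let $h_t=\re p_t$. Let $\kappa_t$ be the flow of
\begin{equation}\label{eq:flow}
\dot x=-\partial_\xi h_t,\qquad\dot\xi=\partial_xh_t .
\end{equation}
Suppose that the trajectories issued from the zero section exist up to time $t_0$. At time $t$ they form a compact Lagrangian $\Lambda_t$, which carries the \emph{action} $\int_0^t(h+\xi\cdot\dot x)$. The \emph{caustic} is the set of $(t,x)$ such that $x$ is a critical value of $\Lambda_t\to M$. Once $\Lambda_t$ has folded, the action is a multivalued function on $M$. Symplectic topology selects one of its values, as follows.

\begin{defn}
A \emph{generating family} over a manifold $N$ is a function $G=Q+g$ on $N\times\R^m$ with the following properties:
\begin{itemize}
\item in suitable linear coordinates $(\eta_+,\eta_-)\in\R^{m-q}\times\R^q$, with $0<q<m$, one has $Q=|\eta_+|^2-|\eta_-|^2$;
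\item $g$ is bounded together with all its derivatives;
\item $0$ is a regular value of $\partial_\eta G$.
\end{itemize}
Let $\Sigma=\{\partial_\eta G=0\}$. The family \emph{generates} $\Lambda$ if $(x,\eta)\mapsto(x,\dd_xG)$ is a diffeomorphism from $\Sigma$ to $\Lambda$.

A \emph{descending cycle} is a locally finite smooth $q$-cycle $\Gamma$ in $\R^m$, with real coefficients, which agrees with the oriented plane $\{\eta_+=0\}$ outside a compact set. The \emph{minimax} of $G$ is
\[
u_G(x)=\inf_\Gamma\,\max_{\eta\in\Gamma}G(x,\eta).
\]
It is a Lipschitz function, and $u_G(x)$ is a critical value of $G(x,\cdot)$.
\end{defn}

\begin{prop}[\cite{Si,Br,Th}]\label{prop:sikorav}
Let $N$ be a closed manifold or $\R^n$, and let $h_t$ be a compactly supported Hamiltonian on $T^*N$. The images of the zero section by \eqref{eq:flow} are generated by families $G_t=Q+g_t$, where $g_0=0$, all derivatives of $g$ in $(t,x,\eta)$ are bounded, and
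\begin{equation}\label{eq:HJG}
\partial_tG_t=h_t(x,\dd_xG_t)\quad\text{on }\Sigma_t .
\end{equation}
\end{prop}

Condition \eqref{eq:HJG} is a normalisation, achieved by adding a function of $t$. It says that $G_t|_{\Sigma_t}$ is the action. We apply the proposition to $\re p_t$, cut off away from the $\Lambda_t$. By the uniqueness theorem of Viterbo and Théret \cite{Vi,Th}, the function
\[
u(t,x)=u_{G_t}(x)
\]
does not depend on the choices. It is the \emph{minimax solution} of Chaperon and Sikorav \cite{Ch}, also known as the graph selector of $\Lambda_t$.

\subsection{Results}

We work under either of the following hypotheses. Subprincipal terms are always assumed to be holomorphic on $\Omega$.
\begin{itemize}
\item[(A)] $M$ is arbitrary, and $|\xi|+t_0|h_t|\le\delta$ on $\Lambda_t$ for $0\le t\le t_0$. The constant $\delta>0$ depends on the Hermitian bundle $L$ and on $\Omega$, but not on $p$.
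\item[(B)] $M$ is a flag manifold of a compact semisimple group $K$, the metric is $K$-invariant, $\Omega=T^*M$, and $\Lambda_t$ exists for $0\le t\le t_0$.
\end{itemize}
Case (B) includes all polynomial symbols on projective spaces and Grassmannians, with no invariance or smallness assumption.

\begin{theorem}\label{thm:geod}
Let $f$ be real and suppose that its extension $p$ satisfies {\rm(A)} or {\rm(B)}.
\begin{enumerate}
\item The potentials $\phi_k$ converge to the minimax solution $u$, uniformly on $[0,t_0]\times M$. At each point outside the caustic, $\phi_k=u+O(k^{-1})$.
\item The function $u$ is a Lipschitz subsolution of \eqref{eq:geod}. On an open set of full measure it is real-analytic, satisfies $\omega_u>0$, and solves the geodesic equation.
\item One has $u=\phi$ for $t<t_*$. If $t_*<t_1\le t_0$, then $u$ is not a weak geodesic on $[0,t_1]$.
\end{enumerate}
\end{theorem}

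Subsolution means that $u(\re\tau,x)$ is $\omega$-plurisubharmonic in $(\tau,x)$. Weak geodesic means that, in addition, its Monge--Ampère measure vanishes. In case (B) the flow always exists on $[0,t_*)$, so the theorem covers the whole smooth lifespan. Remark \ref{rem:examples} gives examples on every $M$ where $t_0/t_*$ is arbitrarily large. It also shows that $u$ need not be the largest value of the action, as it is in the toric case.

Theorem \ref{thm:geod} follows from a description of the norms themselves, valid for non-self-adjoint and time-dependent operators. In Section \ref{sec:quant} we associate a Hermitian norm $\|\cdot\|_G$ on $V_k$ with each generating family whose slices $G(\cdot,\eta)$ are uniformly Kähler. When $G=Q+\ell$, this norm is ${\rm Hilb}_k(\ell)$.

\begin{theorem}\label{thm:prop}
Let $p_t$ satisfy {\rm(A)} or {\rm(B)}, and let
\[
\partial_tU_k=\tfrac k2\,T_k(p_t+k^{-1}p_t')\,U_k,\qquad U_k(0)=I.
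\]
There are families $G_t$ generating $\Lambda_t$ and a constant $C$ such that, for $t\in[0,t_0]$, $k$ large and $s\in V_k$,
\begin{equation}\label{eq:quasi}
C^{-1}\|s\|_0\le\|U_k(t)s\|_{G_t}\le C\|s\|_0 .
\end{equation}
Moreover, uniformly in $(t,x)$,
\[
\frac1k\log\,(U_kU_k^*)(x,x)\longrightarrow u(t,x),\qquad \frac1k\log\|U_k(t)\|^2\longrightarrow\max_Mu(t,\cdot).
\]
\end{theorem}

For Bergman geodesics on flag manifolds, the existence of $\Lambda_t$ is also necessary for \eqref{eq:quasi} (Proposition \ref{prop:converse}). Without it, there may be no limit at all.

\begin{theorem}\label{thm:counter}
Let $M=\C P^1=S^2\subset\R^3$ with the round metric, $L=\mathcal O(1)$, $f=x_3(1+x_1)$ and $f'=0$. For every $t>6$, the sequence $\phi_k(t)$ does not converge in $L^1(M)$.
\end{theorem}

\subsection{Techniques and perspectives}

The complexified flow was studied classically in \cite{BLU}, and past the loss of positivity, in the toric case, in \cite{KMN}. Its quantization in \cite{DZ,DL} uses Fourier integral operators with a single complex phase. After a caustic, several complex trajectories reach the same point. Their contributions have different exponential sizes, and some of them do not contribute at all. In the physics literature this selection is described by Lefschetz thimbles \cite{Wi2}. Our results give a rigorous selection rule.

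We do not construct a parametrix. We follow Sjöstrand's principle that the norm should move with the Lagrangian \cite{Sj,MS}, and we extend it to Lagrangians which are not graphs. The norm $\|\cdot\|_G$ comes from a Witten complex \cite{Wi1} in the variable $\eta$, with coefficients in $V_k$. Toeplitz calculus was applied to de Rham complexes with such coefficients, for another purpose, by Bismut, Ma and Zhang \cite{BMZ}. The value $s(x)$ is then a period over a descending cycle, and this is where the minimax comes from.

Section \ref{sec:toeplitz} shows that a Toeplitz operator with holomorphic symbol is also a Toeplitz operator for other weights. Section \ref{sec:families} generates $\Lambda_t$ using only these weights. Section \ref{sec:quant} defines $\|\cdot\|_G$ and proves the analogue of Tian's theorem \cite{Ti}. Section \ref{sec:proofs} proves Theorems \ref{thm:geod} and \ref{thm:prop}, and Section \ref{sec:counter} proves Theorem \ref{thm:counter}.

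We do not know how far (A) can be relaxed, nor how long $\phi_k$ keeps converging after $\Lambda_t$ has escaped to infinity.

\section{Berezin--Toeplitz operators with holomorphic symbols}\label{sec:toeplitz}

\subsection{Complex symplectic geometry}

The form $\sigma=\dd\zeta\wedge\dd z$ is a holomorphic symplectic form on $T^*M$, and $2\re\sigma=\dd\xi\wedge\dd x$. On the graph of $\dd\ell$ it restricts to $i\omega_\ell$. The flow \eqref{eq:flow} reads
\[
\dot z=-\tfrac12\partial_\zeta p_t,\qquad \dot\zeta=\tfrac12\partial_zp_t .
\]
It is holomorphic and preserves $\sigma$. Therefore \emph{$\im\sigma$ is non-degenerate on $\Lambda_t$}, even over the caustic.

If $p$ is the extension of a real function $f$, then $p$ is conserved, hence real on $\Lambda_t$. In this case $\kappa_\tau$ is holomorphic in complex time $\tau$. For real $s$, the map $\kappa_{is}$ preserves the zero section, because its Hamiltonian $\re(ip)$ vanishes there.

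\begin{lem}[see \cite{Se,RZ3}]\label{lem:HJ}
Let $f$ be real.
\begin{enumerate}
\item Outside the caustic, each local branch $S(t,x)$ of the action is analytic, $\omega_S$ is non-degenerate, and $\ddot S=|\partial\dot S|^2_{\omega_S}$. If there is no caustic for $t<t_1$, then $t_1\le t_*$.
\item For $t<t_*$ and $t\le t_0$, $\Lambda_t$ is the graph of $\dd\phi(t)$ and the action is $\phi(t)$. If $\Omega=T^*M$, then $\Lambda_t$ exists for all $t<t_*$.
\end{enumerate}
\end{lem}

\begin{proof}
A branch satisfies $\dot S=p(z,\partial(\varphi+S))$. Differentiating gives
\[
\overline\partial_\nu\dot S=\sum_\mu\partial_{\zeta_\mu}p\;(\varphi+S)_{\mu\bar\nu},\qquad\ddot S=\sum_\mu\partial_{\zeta_\mu}p\;\partial_\mu\dot S,
\]
which is the geodesic equation. If there is no caustic, $\Lambda_t\to M$ is a covering of degree one, and $\omega_S>0$ by continuity in $t$.

Conversely, view $\phi$ as a function of $\tau=t+is$. The leaves of its Monge--Ampère foliation are holomorphic curves $\tau\mapsto x(\tau)$, along which $\partial(\varphi+\phi)$ and $\dot\phi$ are holomorphic \cite{BK}. As long as the graph of $\dd\phi$ lies in $\Omega$, the function $\dot\phi-p(x,\dd\phi)$ is thus holomorphic on each leaf. It vanishes for $\re\tau=0$, hence everywhere. By the method of characteristics, the graph is $\Lambda_t$. In particular it cannot leave $\Omega$ for $t\le t_0$.
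\end{proof}

\subsection{Symbolic calculus and change of weight}

We use the following standard facts \cite{MM}:
\begin{gather}
T_k^\ell(a)T_k^\ell(b)=T_k^\ell(ab)-k^{-1}T_k^\ell\Big(\sum\omega_\ell^{\mu\bar\nu}\partial_\mu a\,\overline\partial_\nu b\Big)+O(k^{-2}),\label{eq:product}\\
|s(x)|^2e^{-k\ell(x)}\le Ck^d\|s\|^2_\ell.\label{eq:submean}
\end{gather}
They are uniform when $a,b,\ell$ stay in bounded subsets of $C^\infty$ modulo constants and $\omega_\ell\ge c\,\omega$. Inequality \eqref{eq:submean} only requires $s$ to be holomorphic near $x$. Multiplying the volume form by $e^v$ replaces $T_k^\ell(a)$ with $T_k^\ell(e^v)^{-1}T_k^\ell(e^va)=T_k^\ell(a)+O(k^{-1})$.

Write $p_\ell(x)=p(x,\dd\ell(x))$. The next result is a version of Sjöstrand's quantization--multiplication formula, and the proof uses his good contours \cite{Sj}.

\begin{prop}\label{prop:weightA}
There is $\delta_0>0$, depending only on $L$ and $\Omega$, such that for every $p$ holomorphic on $\Omega$, uniformly for $\|\ell\|_{C^2}\le\delta_0$,
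\begin{equation}\label{eq:weight}
T_k(p)=T_k^\ell(p_\ell)+O(k^{-1})\quad\text{in the operator norm of }\|\cdot\|_\ell .
\end{equation}
The error is bounded in terms of the supremum of $|p|$ on a fixed compact subset of $\Omega$.
\end{prop}

\begin{proof}
Let $\psi$ be the polarisation of $\varphi$. By \cite{RSV,De}, the Bergman kernel has pointwise norm $O(e^{-ck})$ away from the diagonal. Near the diagonal it equals $k^de^{k\psi(z,\bar y)}a_k(z,\bar y)$, up to an error of pointwise norm $O(e^{-ck})$, where the $a_k$ are holomorphic and uniformly bounded.

Fix $x\in M$. Choose Bochner coordinates and a frame at $x$, so that $\psi(y,w)=y\cdot w+O(|y|^2|w|^2)$. Let $\tilde p(y,w)=p(y,\partial_y\psi(y,w))$. It is defined for $|y|,|w|<3r$, where $r$ is small and depends only on $L$ and $\Omega$. With $v=\partial\ell(0)$ we have $\tilde p(0,v)=p_\ell(x)$. For $s\in V_k$ and $b$ holomorphic, set
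\[
J[b]=k^d\int_{|y|<r}e^{-k\psi(y,\bar y)}\,b(y,\bar y)\,s(y)\,\dd y\,\dd\bar y .
\]
There are uniformly bounded holomorphic functions $a,a'_\mu,a''_\mu$ such that, modulo $O(e^{-ck})\|s\|_0$,
\begin{equation}\label{eq:four}
\begin{aligned}
T_k(p)s(0)&=J[a\tilde p],&\qquad s(0)&=J[a],\\
k^{-1}\partial_\mu s(0)&=J[aw_\mu]+k^{-1}J[a'_\mu],&J[ay_\mu]&=k^{-1}J[a''_\mu].
\end{aligned}
\end{equation}
The third identity is the derivative of the reproducing formula. For the fourth, write $y$ as a holomorphic matrix times $\partial_w\psi$ and integrate by parts in $\bar y$. If $\delta_0$ is small, the errors are still exponentially small for the weight $\ell$.

By Stokes' formula, we may move the contour $w=\bar y$ to $w=\bar y+\chi(y)v$, where $\chi$ is supported in $\{|y|<r\}$ and equals $1$ on $\{|y|\le r/2\}$. If $r$ is small and $\delta_0\ll r$, then on the new contour $|w-v|\le2|y|$ and
\[
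-\re\psi(y,w)+\tfrac12\big(\varphi(y)+\ell(y)-\ell(0)\big)\le-\tfrac14|y|^2 .
\]
Hence
\[
|J[b]|\,e^{-k\ell(0)/2}\le Ck^d\int e^{-k|y|^2/4}\,|b(y,w)|\,|s(y)|e^{-k(\varphi+\ell)(y)/2}\,|\dd y\,\dd\bar y|.
\]
By Schur's test, amplitudes of size $O(k^{-1}+|y|^2)$ contribute $O(k^{-1})\|s\|_\ell$ to the weighted $L^2$ norm in $x$. Expand $\tilde p$ to first order at $(0,v)$ and apply \eqref{eq:four}. This gives, in that norm,
\[
T_k(p)s=p_\ell\,s+k^{-1}\nabla_Xs+O(k^{-1})\|s\|_\ell .
\]
Here $\nabla$ is the Chern connection for the weight $\ell$, equal to $\partial-kv$ at $x$, and $X=\partial_\zeta p(x,\dd\ell)$ is a vector field of type $(1,0)$. Finally, for $s'\in V_k$, integration by parts gives $\langle\nabla_Xs,s'\rangle_\ell=-\langle(\operatorname{div}X)s,s'\rangle_\ell$.
\end{proof}

In case (B), we realise $M$ as a closed orbit of $K^\C$ in the projective space of a unitary representation of $K$, with $L=\mathcal O(1)$. For $g\in K^\C$, let
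\[
\ell_g([v])=\log\frac{|gv|^2}{|v|^2},\qquad g^*\ell=\ell\circ g+\ell_g .
\]

\begin{prop}\label{prop:weightB}
In case {\rm(B)}, \eqref{eq:weight} also holds for the weights $g^*\ell$, uniformly for $g$ in a compact set and $\|\ell\|_{C^2}\le\delta_0$, with $\ell$ bounded in $C^\infty$.
\end{prop}

\begin{proof}
Let $g^*$ also denote the pull-back of sections, and the map of $T^*M$ which covers $g^{-1}$ and sends the graph of $\dd\ell$ to that of $\dd(g^*\ell)$. The latter is holomorphic in $(g,z,\zeta)$. The identity
\[
(g^*)^{-1}T_k(p)\,g^*=T_k(p\circ g^*)
\]
is clear for $g\in K$. Both sides are holomorphic in $g$, so it holds on $K^\C$. Now apply Proposition \ref{prop:weightA} to $p\circ g^*$. Up to the change of volume form, $g^*$ is an isometry from $\|\cdot\|_\ell$ to $\|\cdot\|_{g^*\ell}$, and it transforms the symbol $(p\circ g^*)_\ell$ into $p_{g^*\ell}$.
\end{proof}

\section{Kähler generating families}\label{sec:families}

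We write $G_j$ and $G_{ij}$ for the derivatives of $G$ in $\eta$.

\begin{defn}
A generating family $G$ over $M$ is \emph{Kähler} if $\omega_G=\omega+i\partial\overline\partial_xG\ge c\,\omega$ for some $c>0$. It is \emph{elliptic} if, in addition, the Hermitian matrix
\[
\cR_{ij}=G_{ij}-\sum\omega_G^{\mu\bar\nu}\,\partial_\mu G_i\,\overline\partial_\nu G_j
\]
has $m-q$ positive and $q$ negative eigenvalues at every point of $\Sigma$.
\end{defn}

The matrix $(G_{ij})$ degenerates over the caustic. We shall see that $\cR$ does not.

\begin{prop}\label{prop:families}
Under {\rm(A)} or {\rm(B)}, the Lagrangians $\Lambda_t$ are generated by a path of elliptic Kähler families $G_t$ which satisfy \eqref{eq:HJG}. Estimate \eqref{eq:weight} holds uniformly for the weights $G_t(\cdot,\eta)$.
\end{prop}

\begin{proof}
In both cases we shall choose potentials $\ell_\theta$, $\theta\in\R^n$, with $\ell_0=0$, a radius $R$, and functions $F_t(w,\eta')$ on $\R^n\times\R^{m'}$. They will be such that $F_0=Q'(\eta')$ is a non-degenerate quadratic form, $F_t-Q'$ is bounded with all its derivatives, and
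\begin{equation}\label{eq:R}
|\partial_wF_t|<R\quad\text{wherever }\partial_{\eta'}F_t=0.
\end{equation}
Let $\theta\mapsto\hat\theta$ be a smooth compactly supported map into the ball of radius $2R$, equal to the identity on the ball of radius $R$. With $\eta=(\theta,w,\eta')$, set
\begin{equation}\label{eq:G}
G_t(x,\eta)=\ell_{\hat\theta}(x)-\theta\cdot w+F_t(w,\eta'),\qquad Q=Q'(\eta')-\theta\cdot w .
\end{equation}
By \eqref{eq:R}, $\hat\theta=\theta$ near $\Sigma_t$. Thus $\Sigma_t$ is given by
\begin{equation}\label{eq:crit}
\partial_{\eta'}F_t=0,\qquad\theta=\partial_wF_t,\qquad w=\partial_\theta\ell_\theta(x).
\end{equation}

\emph{Case {\rm(A)}.} Embed $M$ in $\R^n$ and let $\ell_\theta(x)=\theta\cdot x$. Choose $R$ so that $\|\ell_\theta\|_{C^2}\le\delta_0/2$ and $\omega_{\ell_\theta}\ge\omega/2$ for $|\theta|\le2R$. Let $F^M_t$ generate $\Lambda_t$ as in Proposition \ref{prop:sikorav}. Let $\pi$ be the projection from a tubular neighbourhood onto $M$, and let $0\le\chi\le1$ be supported in this neighbourhood and equal to $1$ near $M$. Set
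\[
F_t(w,\eta')=F^M_{\chi(w)t}(\pi(w),\eta'),
\]
extended by $Q'$. At a zero of $\partial_{\eta'}F_t$, equation \eqref{eq:HJG} gives $\partial_wF_t=\pi^*\xi+t\,h\,\dd\chi$, where $\xi$ and $h$ are evaluated at a point of $\Lambda_{\chi(w)t}$. Hence \eqref{eq:R} holds if $\delta$ is small enough. The last two equations of \eqref{eq:crit} determine $w=x$ and $\theta$, and the first becomes $\partial_{\eta'}F_t^M=0$. So $G_t$ generates $\Lambda_t$ and satisfies \eqref{eq:HJG}. Proposition \ref{prop:weightA} applies to its slices.

\emph{Case {\rm(B)}.} The potential $\ell_g$ depends only on the class $\theta$ of $g$ in $\Theta=K\backslash K^\C$. We identify $\Theta$ with $\R^n$, with the trivial class at the origin. An element $X$ of the Lie algebra $\mathfrak g$ of $K^\C$, viewed as a real Lie algebra, defines vector fields $X_M$ and $X_\Theta$. Put
\[
\mu_X(x,\xi)=\xi(X_M)+\tfrac{\dd}{\dd s}\big|_{s=0}\ell_{e^{sX}}(x),\qquad\tilde\mu_X(w,\theta)=w\cdot X_\Theta(\theta).
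\]
The map $\mu:T^*M\to\mathfrak g^*$ is the moment map of the twisted cotangent bundle. It is a proper embedding onto a semisimple coadjoint orbit \cite[\S1.4]{CG}. Define
\[
j(x,\theta)=(\partial_\theta\ell_\theta(x),\theta)\in T^*\R^n_w,\qquad\rho(x,\theta)=(x,\dd\ell_\theta(x))\in T^*M .
\]
Differentiating $\ell_{ge^{sX}}=\ell_g\circ e^{sX}+\ell_{e^{sX}}$ gives $\tilde\mu\circ j=\mu\circ\rho$. Hence $x\mapsto\partial_\theta\ell_\theta(x)$ is an embedding for each $\theta$. It follows that $j$ is a proper embedding and that $\rho$ is a submersion. The identity $\dd\ell=\xi\,\dd x+w\,\dd\theta$ gives
\[
j^*(\dd\theta\wedge\dd w)=\rho^*(\dd\xi\wedge\dd x).
\]
The kernel of this form has dimension $n-2d$, which is the codimension of the image $\mathcal C$ of $j$. So $\mathcal C$ is coisotropic and $\rho$ is its reduction map.

Choose $H_t\in C_c^\infty(\mathfrak g^*)$ such that $H_t\circ\mu=h_t$ near $\bigcup_s\Lambda_s$. The flow of $H_t\circ\tilde\mu$ preserves $\mathcal C$ and covers the flow of $H_t\circ\mu$. At each point, its vector field is that of $\tilde\mu_X$ with $X=\dd H_t$, which is bounded. Hence, up to time $t_0$, every point is moved by elements of a fixed compact subset of $K^\C$. So the flow is complete, and the image $\tilde\Lambda_t$ of $\{\theta=0\}$ stays in $\{|\theta|<R/2\}$ for some $R$.

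The map $w\mapsto\tilde\mu(w,0)$ is linear and injective, so only a compact part of $\{\theta=0\}$ moves. We can therefore cut off the Hamiltonian without changing $\tilde\Lambda_t$, and take $F_t$ from Proposition \ref{prop:sikorav}.

At $t=0$, $\tilde\Lambda_t$ is transverse to $\mathcal C$, and $\rho\circ j^{-1}$ maps $\tilde\Lambda_t\cap\mathcal C$ diffeomorphically onto $\Lambda_t$. The flow preserves both properties. They say that the system \eqref{eq:crit} is regular and that $G_t$ generates $\Lambda_t$. On $\Sigma_t$ we have $\partial_tG_t=H_t\circ\tilde\mu\circ j=h_t\circ\rho$, which is \eqref{eq:HJG}. Proposition \ref{prop:weightB} applies to the slices.

\emph{Ellipticity.} On $M\times\C^m$, consider
\[
\Xi=i\partial\overline\partial\big(\varphi(x)+G_t(x,y+\bar y)\big).
\]
Up to transposition, $\cR$ is the Schur complement of $\omega_G$ in the matrix of $\Xi$. The $(1,0)$-differential of the potential is $\zeta\,\dd z+\sum G_j\,\dd y_j$. Therefore
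\[
\Xi=\im\sigma+\sum_j\dd G_j\wedge\dd\im y_j,
\]
where $\sigma$ is pulled back by $(x,\eta)\mapsto(x,\dd_xG_t)$.

Let $Y+\sum b_j\partial_{\im y_j}$ lie in the kernel of $\Xi$ over $\Sigma_t$, with $Y$ tangent to $M\times\R^m$. Pairing with $\partial_{\im y_j}$ shows that $Y\in T\Sigma_t$. Pairing with $T\Sigma_t$ shows that $Y=0$, because $\im\sigma$ is non-degenerate on $\Lambda_t$. Then $\sum b_j\dd G_j=0$, so $b=0$. Thus $\cR$ is invertible on $\Sigma_t$ for all $t$, and its signature is constant. At $t=0$,
\[
\cR=\begin{pmatrix}*&-I\\-I&0\end{pmatrix}\oplus\operatorname{Hess}Q',
\]
which has the signature of $Q$.
\end{proof}

\section{Quantization of Kähler families}\label{sec:quant}

\subsection{The norm and the periods}

Let $G$ be a Kähler family. We consider $V_k$-valued differential forms on $\R^m$, with the usual differential $\dd$ and the norm
\[
\|\alpha\|^2=\int_{\R^m}\|\alpha(\eta)\|^2_{G(\cdot,\eta)}\,\dd\eta .
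\]
By cutting off and mollifying, smooth compactly supported forms are dense for the graph norm of $\dd$ and $\dd^*$. Let $\mathcal D$ be the closure of the space of differentials of smooth compactly supported $(q-1)$-forms, and let
\[
\vartheta_k=(k/\pi)^{q/2}e^{-k|\eta_-|^2}\dd\eta_-.
\]
For fixed $k$, our norm is equivalent to the one with weight $e^{-kQ}$. For the latter, the Laplacian is a harmonic oscillator with kernel $V_k\,\vartheta_k$ \cite{Wi1}. Hence every closed $q$-form of finite norm lies in $s\vartheta_k+\mathcal D$ for a unique $s\in V_k$. We say that it \emph{represents} $s$.

\begin{defn}
For $s\in V_k$, let
\[
\|s\|_G^2=(k/\pi)^{\frac m2-q}\min\{\|\alpha\|^2:\ \alpha\in s\vartheta_k+\mathcal D\}.
\]
\end{defn}

The minimiser satisfies $\dd\alpha=0$ and $\dd^*\alpha=0$. If $G=Q+\ell$, it is $s\vartheta_k$, and $\|s\|_G=\|s\|_\ell$.

Let $\varrho_k(v)=k^{m/2}\varrho(\sqrt k\,v)$, where $\varrho$ is a smooth probability density supported in the unit ball. For a descending cycle $\Gamma$, define the averaged period
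\[
I_\Gamma(\alpha)=\int_{\R^m}\Big(\int_{\Gamma+v}\alpha\Big)\varrho_k(v)\,\dd v\in V_k .
\]
Let $\nu_k$ be the convolution of $\varrho_k$ with the mass measure of $\Gamma$. By \eqref{eq:submean} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:period}
|I_\Gamma(\alpha)(x)|^2\le Ck^d\,\|\alpha\|^2\int\nu_k(\eta)^2e^{kG(x,\eta)}\,\dd\eta .
\end{equation}
So $I_\Gamma$ is continuous. By Stokes' formula it vanishes on $\mathcal D$, and $I_\Gamma(s\vartheta_k)=s$. Consequently, \emph{$I_\Gamma(\alpha)=s$ whenever $\alpha$ represents $s$.}

\subsection{A spectral gap}

For a function $a(x,\eta)$, write $T(a)=T_k^{G(\cdot,\eta)}(a(\cdot,\eta))$. The operators $A_j=\partial_{\eta_j}$ have formal adjoints
\[
A_j^*=-A_j+kT(G_j).
\]
Differentiating $\langle T(a)s,s'\rangle_{G(\cdot,\eta)}=\int a\,\langle s,s'\rangle e^{-kG}\omega^d$ in $\eta_j$ gives
\[
[A_j,T(a)]=T(\partial_{\eta_j}a)+k\big(T(G_j)T(a)-T(G_ja)\big).
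\]
The unbounded part of $G_j$ does not depend on $x$. So \eqref{eq:product} gives, for $a$ bounded with all its derivatives and uniformly in $\eta$,
\begin{equation}\label{eq:comm}
[A_j,T(a)]=O(1),\qquad[A_j^*,T(a)]=O(1),\qquad[A_i,A_j^*]=kT(\cR_{ij})+O(1).
\end{equation}
The last formula is a semiclassical form of Berndtsson's curvature formula \cite{Be}.

Let $\varepsilon_i$ and $\iota_i$ denote exterior product by $\dd\eta_i$ and its adjoint, and let $\hat\cR=\sum\cR_{ij}\varepsilon_i\iota_j$. Since $\dd=\sum\varepsilon_iA_i$,
\begin{equation}\label{eq:bochner}
\|\dd\alpha\|^2+\|\dd^*\alpha\|^2=\sum_j\|A_j\alpha\|^2+k\langle T(\hat\cR)\alpha,\alpha\rangle+O(1)\|\alpha\|^2 .
\end{equation}
In particular, $A_j\alpha$ and $A_j^*\alpha$ have finite norm when $\alpha$ is a minimiser.

\begin{prop}\label{prop:gap}
Let $G$ be elliptic and $k$ large. Every closed $(q+1)$-form $\gamma$ of finite norm can be written $\gamma=\dd\beta$ with $\|\beta\|\le Ck^{-1/2}\|\gamma\|$.
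\end{prop}

\begin{proof}
By the usual duality argument, it suffices to prove that $\|\dd\alpha\|^2+\|\dd^*\alpha\|^2\ge ck$ for smooth compactly supported $(q+1)$-forms of norm $1$. We may assume that the left-hand side is at most $k$. By \eqref{eq:comm} and \eqref{eq:bochner}, $A_j\alpha$ and $A_j^*\alpha$ then have norm $O(\sqrt k)$. Their sum is $kT(G_j)\alpha$, so \eqref{eq:product} gives
\begin{equation}\label{eq:conc}
\langle T(|\partial_\eta G|^2)\alpha,\alpha\rangle=O(k^{-1}).
\end{equation}

Choose a smooth compactly supported matrix $0\le\varpi(x,\eta)\le1$, equal near $\Sigma$ to the negative spectral projector of $\cR$. Toeplitz quantization preserves the positivity of matrix-valued symbols. Using this twice, together with \eqref{eq:comm}, we get
\begin{align*}
\sum_j\|A_j\alpha\|^2&\ge\sum_{i,j}\langle T(\varpi_{ji})A_i\alpha,A_j\alpha\rangle\\
&=\sum_{i,j}\langle T(\varpi_{ji})A_j^*\alpha,A_i^*\alpha\rangle-k\langle T(\tr\varpi\cR)\alpha,\alpha\rangle+O(\sqrt k)\\
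&\ge-k\langle T(\tr\varpi\cR)\alpha,\alpha\rangle-C\sqrt k .
\end{align*}
On $(q+1)$-forms, each eigenvalue of $\hat\cR$ is a sum of $q+1$ of the $m$ eigenvalues of $\cR$. Hence $\hat\cR-\tr\varpi\cR$ is positive definite near the compact set $\Sigma$. For $B$ large it follows that
\[
\hat\cR-\tr\varpi\cR+B|\partial_\eta G|^2\ge c>0
\]
everywhere. We conclude with \eqref{eq:bochner} and \eqref{eq:conc}.
\end{proof}

\subsection{The Fubini--Study potential}

Tian's peak sections are replaced here by closed Gaussian forms.

\begin{lem}\label{lem:gauss}
Let $\Phi(z,\eta)$ be a real quadratic form on $\C^d\times\R^m$, strictly plurisubharmonic in $z$. Let $W\subset\C^m$ be a subspace on which the associated form $\sum\cR_{ij}w_i\bar w_j$ is positive definite. There is a holomorphic quadratic form $F$ on $\C^d\times\C^m$, invariant under translation by $W$, such that $\Phi-2\re F$ is positive definite on $\C^d\times\R^m$.
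\end{lem}

\begin{proof}
After a linear change of $z$ and the removal of a pluriharmonic function of $z$, we have
\[
\Phi=|z|^2+2\re(\eta\cdot Bz)+\tfrac12\eta\cdot H\eta,\qquad \cR=H-BB^*.
\]
Consider the functions in $L^2(e^{-\Phi})$ which are holomorphic in $z$. Multiplication by $e^{-\eta\cdot Bz-\eta\cdot H\eta/4}$, followed by the inverse Bargmann transform in $z$, identifies this space with $L^2(\R^{d+m})$.

The operators $X_w=w\cdot\partial_\eta$, $w\in W$, become commuting linear combinations of positions and momenta, and $[X_w,X_w^*]=\sum\cR_{ij}w_i\bar w_j$. So they span a strictly positive isotropic subspace $\mathcal I$. The symplectic orthogonal of $\mathcal I\oplus\mathcal I^*$ is the complexification of a real symplectic space. Adding to $\mathcal I$ a strictly positive Lagrangian of this space, we obtain a strictly positive Lagrangian containing $\mathcal I$.

Such a Lagrangian annihilates a centred Gaussian in $L^2(\R^{d+m})$ \cite[\S21.5]{Ho}. Transforming back, we obtain $e^F\in L^2(e^{-\Phi})$, with $F$ quadratic and $X_wF=0$ for $w\in W$.
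\end{proof}

\begin{theorem}\label{thm:tian}
Let $G$ be an elliptic Kähler family. Then $\FS(\|\cdot\|_G)\to u_G$ uniformly on $M$. At each $x$ such that $G(x,\cdot)$ is a Morse function, the difference is $O(k^{-1})$.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Given $x_0$ and $\epsilon>0$, choose $\Gamma$ on which $G(x_0,\cdot)\le u_G(x_0)+\epsilon$. Since $\nu_k\le Ck^{m/2}$, \eqref{eq:period} gives $\FS(\|\cdot\|_G)\le u_G+2\epsilon$ in a neighbourhood of $x_0$, for $k$ large. By compactness this holds on $M$.

Suppose now that $G(x_1,\cdot)$ is Morse. By Sard's theorem, such points $x_1$ are dense. Subtracting a constant, we assume that $u_G(x_1)=0$. By the definition of the minimax, for small $\epsilon$ there is a descending cycle in $\{G(x_1,\cdot)\le\epsilon\}$, and its class relative to $\{G(x_1,\cdot)\le-\epsilon\}$ is not zero. By Morse theory we may take it of the form
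\begin{equation}\label{eq:thimbles}
\Gamma=\sum_jn_jD_j+\Gamma',\qquad\Gamma'\subset\{G(x_1,\cdot)\le-\epsilon\},\qquad n_1\ne0.
\end{equation}
Here $D_j$ is a small disc, centred at a critical point $\eta^j$ of index $q$ and value $0$, and contained in the negative eigenspace of the Hessian.

For $\eta\in D_j$ and $|v|\le k^{-1/2}$, we have $G(x_1,\eta+v)\le-c|\eta-\eta^j|^2+C/k$. The contribution of $D_j$ to $\nu_k$ is $O(k^{(m-q)/2})$. Hence the integral in \eqref{eq:period} is $O(k^{m/2-q})$, and $|s(x_1)|^2\le Ck^d\|s\|_G^2$.

It remains to find $r_2>0$ and $C$, \emph{independent of $x_1$}, such that for $\dist(x,x_1)\le r_2$ and $k\geq k(x_1)$,
\begin{equation}\label{eq:lower}
\FS(\|\cdot\|_G)(x)\ge u_G(x_1)-C\dist(x,x_1)-C_{x_1}k^{-1}.
\end{equation}
Indeed, uniform convergence then follows by letting $x_1$ range over a fine finite net. Below, the radii and the constants in exponents do not depend on $x_1$. The constants implied by $O(\cdot)$ may depend on it.

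\emph{A peak form.} Centre the coordinates $(z,\eta)$ at $(x_1,\eta^1)$. Choose the frame $\mathbf e$ so that $\varphi+G=\Phi+O(|z|^3+|\eta|^3)$, with $\Phi$ a quadratic form. By ellipticity, Lemma \ref{lem:gauss} applies with $\dim W=m-q$. Its conclusion is stable under perturbation of $\Phi$, and $\Sigma$ is compact. So we can choose $F$ with uniformly bounded coefficients and with $\Phi-2\re F\ge2c(|z|^2+|\eta|^2)$. Then
\begin{equation}\label{eq:peak}
\varphi+G-2\re F\ge c(|z|^2+|\eta|^2)\qquad\text{for }|z|,|\eta|\le2r .
\end{equation}
Let $\lambda$ be a unit generator of $\Lambda^q(\C^m/W)^*$. For each $z$, the form $e^{kF}\lambda$ is closed, because it is the pull-back of a holomorphic form of top degree on $\C^m/W$.

Let $\tilde s(\eta)=\chi(z)e^{kF(z,\eta)}\mathbf e^{\otimes k}$, where $\chi$ is supported in $\{|z|<2r\}$ and equals $1$ on $\{|z|\le r\}$. Let $\Pi$ be the Bergman projector for the \emph{fixed} weight $G(\cdot,\eta^1)$. This weight differs from $G(\cdot,\eta)$ by at most $C|\eta|$. By \eqref{eq:peak} and Hörmander's $L^2$ estimate, there are $r_1\in(0,r)$ and $c_1>0$ such that
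\[
\|\tilde s(\eta)-\Pi\tilde s(\eta)\|_{G(\cdot,\eta)}=O(e^{-c_1k})\qquad\text{for }|\eta|\le r_1 .
\]
Let $\alpha_0=\chi_1(\eta)\,\Pi\tilde s(\eta)\,\lambda$, where $\chi_1$ is supported in $\{|\eta|<r_1\}$ and equals $1$ on $\{|\eta|\le3r_1/4\}$. Since $\Pi$ does not depend on $\eta$, we have $\dd\alpha_0=\Pi\tilde s\;\dd\chi_1\wedge\lambda$. By \eqref{eq:peak} this has norm $O(e^{-c_1k})$, after decreasing $c_1$.

Proposition \ref{prop:gap} provides $\beta$ of norm $O(e^{-c_1k})$ such that $\alpha=\alpha_0-\beta$ is closed. Let $s$ be the section represented by $\alpha$. By \eqref{eq:peak}, $\|\alpha\|^2=O(k^{-d-m/2})$, so
\begin{equation}\label{eq:norms}
\|s\|_G^2=O(k^{-d-q}).
\end{equation}

\emph{Its period.} We compute $s=I_\Gamma(\alpha)$ in the frame $\mathbf e^{\otimes k}$, with $\Gamma$ as in \eqref{eq:thimbles}. On $\Gamma+v$ we have $G(z,\cdot)\le C|z|+o(1)$. Apply \eqref{eq:period} to $\beta$ and \eqref{eq:submean} to $\tilde s-\Pi\tilde s$. For $|z|\le r_2$ with $r_2$ small, we obtain
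\[
s(z)=\int\Big(\int_{\Gamma+v}\chi_1e^{kF(z,\cdot)}\lambda\Big)\varrho_k(v)\,\dd v+O(e^{-c_2k}).
\]

Let $N$ be the oriented $q$-plane containing $D_1$. It lies in the cone
\[
\mathcal K=\{\eta:\ 2\re F(0,\eta)\le-c|\eta|^2\}.
\]
Since $G(x_1,\cdot)\le0$ on $\Gamma$, \eqref{eq:peak} shows that $\Gamma\cap\{|\eta|\le2r\}$ also lies in $\mathcal K$. The cycle $\Gamma-n_1N$ avoids the origin. Push it radially out of the ball $\{|\eta|<r_1/2\}$. This preserves $\mathcal K$. It does not change the integral, since the form is closed where $\chi_1=1$. On the deformed cycle the integrand is $O(e^{-c_2k})$, after decreasing $r_2$ and $c_2$. The cut-off $\chi_1$ can be removed from the integral over $N+v$ with the same error. Thus
\[
s(z)=n_1\int_Ne^{kF(z,\cdot)}\lambda+O(e^{-c_2k}).
\]

Because $N\subset\mathcal K$, the quadratic form $F(0,\cdot)$ is non-degenerate on $N\otimes\C$, with uniformly bounded inverse. In particular $(N\otimes\C)\cap W=0$, so $\lambda|_N\ne0$. The Gaussian integral therefore equals $b\,k^{-q/2}e^{kF_1(z)}$, where $b\neq0$ and $F_1$ is a quadratic form with uniformly bounded coefficients. Decrease $r_2$ so that $|F_1|\le c_2/2$. Then, for $k$ large, the pointwise norm of $s$ satisfies
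\[
|s(x)|^2\ge c_{x_1}k^{-q}e^{-Ck|z|}.
\]
Together with \eqref{eq:norms}, this proves \eqref{eq:lower}.
\end{proof}

\section{Propagators and geodesics}\label{sec:proofs}

\subsection{The energy estimate}

\begin{prop}\label{prop:energy}
Let $G_t=Q+g_t$ be a path of uniformly Kähler families, such that all derivatives of $g$ in $(t,x,\eta)$ are bounded. Let $P_k(t)$ be endomorphisms of $V_k$, continuous in $t$. Suppose that $P_k(t)=T(b_t)+O(k^{-1})$ uniformly in $(t,\eta)$, where $b$ is bounded with all its derivatives, and that $\partial_tG_t=\re b_t$ on $\Sigma_t$. Then every solution of $\dot s=\frac k2P_k(t)s$ satisfies
\[
\Big|\frac{\dd}{\dd t}\|s(t)\|^2_{G_t}\Big|\le C\|s(t)\|^2_{G_t},
\]
with $C$ independent of $k$.
\end{prop}

\begin{proof}
Let $\alpha$ be the minimiser representing $s(t)$, and let $E(t)=\|\alpha\|^2$. The space $\mathcal D$ does not depend on $t$, and $\alpha\perp\mathcal D$. Since $P_k$ does not depend on $\eta$, the form $P_k\alpha$ represents $P_ks$. Differentiating the minimum, we get
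\[
E'=k\re\langle P_k\alpha,\alpha\rangle-k\langle T(\partial_tG)\alpha,\alpha\rangle=k\langle T(\re b-\partial_tG)\alpha,\alpha\rangle+O(E).
\]
The functions $G_j$ are regular defining functions of $\Sigma_t$, and $|\partial_\eta G|$ grows linearly at infinity. So we can write
\[
\re b-\partial_tG=\sum_j v_jG_j,
\]
where the $v_j$ are real and bounded with all their derivatives.

Let $\iota=\sum T(v_j)\iota_j$. Since $\dd\alpha=0$,
\[
\dd\iota\alpha=\sum_jT(v_j)A_j\alpha+\sum_{i,j}[A_i,T(v_j)]\varepsilon_i\iota_j\alpha .
\]
This form has finite norm, and it is orthogonal to $\alpha$ because $\dd^*\alpha=0$. By \eqref{eq:comm}, $\sum\langle T(v_j)A_j\alpha,\alpha\rangle=O(E)$. On the other hand,
\[
T(v_j)A_j+A_j^*T(v_j)=kT(G_j)T(v_j)-[A_j,T(v_j)]=kT(v_jG_j)+O(1).
\]
Taking real parts gives $k\langle T(\sum v_jG_j)\alpha,\alpha\rangle=O(E)$. Hence $E'=O(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}]
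Let $G_t$ be given by Proposition \ref{prop:families}. Proposition \ref{prop:energy} applies with $b_t=p_t(x,\dd_xG_t)$. So $\|U_k(t)s\|_{G_t}$ is uniformly comparable to $\|s\|_{G_0}$.

By \eqref{eq:G}, $G_0=Q+\ell_{\hat\theta}$. Consider the Kähler families $Q+a\,\ell_{\hat\theta}$ for $0\le a\le1$. On their critical sets $\theta=0$, so their derivative in $a$ vanishes there. Proposition \ref{prop:energy} with $P_k=0$ shows that $\|s\|_{G_0}$ is uniformly comparable to $\|s\|_Q=\|s\|_0$. This proves \eqref{eq:quasi}.

Since $(U_kU_k^*)(x,x)=\sup_s|U_ks(x)|^2/\|s\|_0^2$, we deduce
\begin{equation}\label{eq:UU}
\tfrac1k\log\big(k^{-d}(U_kU_k^*)(x,x)\big)=\FS(\|\cdot\|_{G_t})(x)+O(k^{-1}).
\end{equation}
For each $t$, the right-hand side converges uniformly to $u(t,\cdot)$ by Theorem \ref{thm:tian}. The functions $\FS(\|\cdot\|_{G_t})$ and $u$ are Lipschitz in $t$, with constant $\sup|\partial_tG|$. So the convergence is also uniform in $t$. The last claim follows from
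\[
\|U_k\|^2\le\int_M(U_kU_k^*)(x,x)\,\omega^d\le\dim V_k\,\|U_k\|^2.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:perturb}
Let $\chi\in C^\infty(M)$. For $\epsilon$ small, \eqref{eq:quasi} and the convergence of \eqref{eq:UU} remain true when the initial norm is $\|\cdot\|_{\epsilon\chi}$. The initial Lagrangian is then the graph of $\epsilon\,\dd\chi$, with action $\epsilon\chi$.

Indeed, the construction \eqref{eq:G} uses only the real Hamiltonian. It applies, with the same $R$, to $h_t(x,\xi+\epsilon\,\dd\chi)$. Add $\epsilon\chi(x)$ to the resulting families. Their slices are still Kähler and covered by Proposition \ref{prop:weightA} or \ref{prop:weightB}, and the rest of the proof is unchanged.
\end{rem}

\subsection{Proof of Theorem \ref{thm:geod}}

Here $\|s\|_{\gamma_k(t)}=\|U_k(t)^{-1}s\|_0$, so $\phi_k$ is the left-hand side of \eqref{eq:UU}. With Theorem \ref{thm:tian}, this proves the first claim.

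If $(s_j)$ is an orthonormal basis for $\|\cdot\|_0$, then
\[
\phi_k(\re\tau,\cdot)=\tfrac1k\log\Big(k^{-d}\sum_j|U_k(\tau)s_j|^2\Big).
\]
So $\phi_k$ is a subsolution, and so is its uniform limit $u$. The caustic is closed and has measure zero. Outside it, the action has finitely many branches. Their differentials are pairwise distinct, because $\Lambda_t$ is embedded, so two branches can only agree along a hypersurface. Away from these hypersurfaces, the continuous function $u$ is locally equal to a single branch. Lemma \ref{lem:HJ} now gives the second claim, and also $u=\phi$ for $t<t_*$.

Let $t_*<t_1\le t_0$. We show in two steps that $u$ is not a weak geodesic on $[0,t_1]$.

\emph{Step 1: for some $t<t_1$, a regular value of $\Lambda_t\to M$ has several preimages.} Suppose not. Then, over regular values, the only branch $S$ is $u$, so $\omega_S>0$. The preimages of regular values are dense in $\Lambda_t$, since the projection is analytic and has degree one.

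At a point of $\Lambda_t$, let $Y\mapsto\overline Y$ be the conjugation of $T(T^*M)$ which fixes $T\Lambda_t$. The Hermitian form $\sigma(Y,\overline Y)$ has signature $(d,d)$ and vanishes on real vectors. Where $\Lambda_t$ is the graph of $\dd S$, its restriction to the vertical space is equivalent to $\omega_S$. By density, the vertical space is semipositive at every point of $\Lambda_t$, for all $t<t_1$.

Fix $y$ in the zero section, and recall that $\kappa_\tau$ maps the zero section onto $\Lambda_{\re\tau}$. For $0<\re\tau<t_1$, pull back by $\dd\kappa_\tau$ the vertical space at $\kappa_\tau(y)$. We obtain a holomorphic family of semipositive $d$-planes in $T_y(T^*M)$. These planes are the graphs of a holomorphic family of matrices $Z(\tau)$ with $\|Z(\tau)\|\le1$.

For $\tau$ small the planes are positive, that is, $\|Z(\tau)\|<1$. By the maximum principle this holds on the whole strip. So the vertical space contains no nonzero vector tangent to $\Lambda_t$, and there is no caustic for $t<t_1$. This contradicts Lemma \ref{lem:HJ}.

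\emph{Step 2: the energy is not affine.} Fix such a time $t$. There is a closed ball $B$ of regular values over which some branch stays at a positive distance from $u(t,\cdot)$. Let $\chi\ge0$ be a nonzero smooth function, supported in the interior of the set of initial points of this branch. Let $u^\epsilon$ be the limit at time $t$ given by Remark \ref{rem:perturb}.

Comparing the initial norms shows that $|u^\epsilon-u^{\epsilon'}|\le|\epsilon-\epsilon'|\max\chi$. For small $\epsilon$, the perturbation changes the Lagrangian and its action only along the chosen branch over $B$, whose values stay away from $u^\epsilon$. So, for every regular value $x$, the number $u^\epsilon(x)$ belongs to a finite set independent of $\epsilon$. By continuity, $u^\epsilon=u(t,\cdot)$ for small $\epsilon>0$. Therefore
\begin{equation}\label{eq:hidden}
\|U_k(t)s\|^2_{u(t)}\le e^{o(k)}\|s\|^2_{\epsilon\chi}\qquad\text{for all }s\in V_k .
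\end{equation}

Let $\mathcal E$ be the Monge--Ampère energy, defined by $\mathcal E(0)=0$ and $\dd\mathcal E_\ell(v)=\int v\,\omega_\ell^d/\int\omega^d$. For a continuous $\omega$-plurisubharmonic function $\ell$, one has \cite{BB}
\[
\log\det\big({\rm Hilb}_k(\ell)/{\rm Hilb}_k(0)\big)=-k\dim V_k\,(\mathcal E(\ell)+o(1)),
\]
where the determinant is that of the Hermitian forms. Also $\log|\det U_k(t)|^2=k\dim V_k\,(t\bar f+o(1))$, where $\bar f$ is the mean of $f$. Taking determinants in \eqref{eq:hidden} gives
\[
\mathcal E(u(t))\ge t\bar f+\mathcal E(\epsilon\chi)>t\bar f .
\]
The energy is affine along weak geodesics \cite{BBGZ}, and $\mathcal E(u(t'))=t'\bar f$ for $t'<t_*$. So $u$ is not a weak geodesic on $[0,t_1]$.\qed

\begin{rem}[Examples]\label{rem:examples}~
\begin{enumerate}
\item On any $M$, let $v$ be real, analytic and non-constant, and let $f=\cos(Nv)$. The trajectory of $f$ issued from $y\in M$ is that of $v$, evaluated at time $-tN\sin(Nv(y))$. So (A) holds with $t_0=c/N$. At a point where $f=-1$, the Jacobian of $M\simeq\Lambda_t\to M$ is $1-tN^2|\partial v|^2$. Hence $t_*=O(N^{-2})$. Both properties persist under small perturbations of $p$.

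\item For $M=S^2$, the space $T^*M$ is the quadric $\{x_1^2+x_2^2+x_3^2=1\}\subset\C^3$. Let
\[
f=x_3\cos x_1+x_2\sin x_1=x_3\circ\Upsilon,
\]
where $\Upsilon$ is the rotation of angle $x_1$ about the first axis. The map $\Upsilon$ is the time-one map of $\re(icx_1^2)$ for a real constant $c\neq0$, and it preserves $M$. So $\Lambda_t$ is the image by $\Upsilon^{-1}$ of the Lagrangian $\Lambda_t'$ associated with $x_3$. Hence Theorem \ref{thm:geod} holds for all times.

Each trajectory of $\re(icx_1^2)$ is also a trajectory of a linear Hamiltonian of size $O(|x_1|)$. The action of the latter is a value of some $\ell_g$, and is $O(|x_1|)$. So $\Upsilon^{-1}$ adds $\pm c\im(x_1^2)+O(|x_1|)$ to the action. On $\Lambda'_t$ the action is $O(t)$, and $x_1=y_1\cosh t\pm iy_2\sinh t$ with $y\in S^2$. The largest action on $\Lambda_t$ thus grows like $e^{2t}$. On the other hand, $u\le t\max f=t$. So, for large $t$, the trajectories of largest action do not contribute.
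\end{enumerate}
\end{rem}

\section{Beyond the lifespan of the complexified flow}\label{sec:counter}

\begin{prop}\label{prop:converse}
Let $M$ be a flag manifold as in {\rm(B)}, and let $f,f'$ be real with entire extensions. Suppose that $\gamma_k(t_0)$ is equivalent to $\|\cdot\|_G$, uniformly in $k$, for some Kähler family $G$. Then $\Lambda_t$ exists for $0\le t\le t_0$.
\end{prop}

\begin{proof}
Let $X\in i\operatorname{Lie}(K)$, and let $B_k$ be $k^{-1}$ times its action on $V_k$. This is a self-adjoint Toeplitz operator, whose principal symbol extends to a component $b$ of the holomorphic moment map. It is also $k^{-1}$ times a covariant derivative, plus a bounded function. By the Cauchy estimates on balls of radius $1/k$, it is uniformly bounded for the norms $\|\cdot\|_{G(\cdot,\eta)}$, hence for $\|\cdot\|_G$.

Thus $B_k(\tau)=U_k(-\tau)B_kU_k(\tau)$ is uniformly bounded for $\|\cdot\|_0$ on the line $\re\tau=t_0$. Taking adjoints, the same holds on $\re\tau=-t_0$. By the three lines theorem it holds in between.

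By the Toeplitz calculus, each Taylor coefficient at $\tau=0$ of the covariant symbol of $B_k(\tau)$ at $y\in M$ converges to that of $b(\kappa_\tau(y))$. By Vitali's theorem, $b(\kappa_t(y))$ stays bounded for $t<t_0$, as long as the trajectory exists. Since the moment map is proper, the trajectory exists up to time $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Use the coordinate $z$ in which
\[
x_3=\frac{|z|^2-1}{|z|^2+1},\qquad x_1=\frac{2\re z}{|z|^2+1}.
\]
Let $e_0,\dots,e_k$ be the normalised monomials. A computation of Beta integrals shows that $T=T_k(f)$ is tridiagonal, with entries
\[
a_j=\langle Te_j,e_j\rangle=\frac{2j-k}{k+2},\qquad b_j=\langle Te_j,e_{j+1}\rangle=\frac{(2j+1-k)\sqrt{(j+1)(k-j)}}{(k+2)(k+3)}.
\]

Suppose that $k$ is odd. Then $b_{(k-1)/2}=0$, so $T$ splits into two blocks. For $j<k/2$ we have $|b_{j-1}|+|b_j|\le-a_j$, so the first block is non-positive. The second block is at most $\max f\le2$. For $|z|\le1$ we have $\sum_{j>k/2}|e_j(z)|^2\le Ck(2|z|)^k$. Hence
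\[
e^{tkT}(z,z)\le Ck\big(1+(2e^{2t}|z|)^k\big).
\]
So $\phi_k(t)\le C/k$ on the disc $\{|z|\le e^{-2t}/2\}$.

Suppose that $k$ is even. Then $\prod_{j=0}^{k-1}|b_j|\ge k!\,(k-1)!\,(k+3)^{-2k}$. After changing the signs of some $e_j$, the matrix $T+I$ has non-negative entries. Therefore
\[
\langle e^{kT}e_0,e_k\rangle\ge e^{-k}\frac{k^k}{k!}\prod_j|b_j|\ge e^{-2k+o(k)},
\]
and
\[
\langle e^{tkT}e_0,e_0\rangle\ge\langle e^{kT}e_0,e_k\rangle^2\,e^{(t-2)ka_k}\ge e^{(t-6)k+o(k)}.
\]
Only $e_0$ is nonzero at $z=0$, so $\phi_k(t,0)\ge t-6-o(1)$. The function $\phi_k+\log(1+|z|^2)$ is subharmonic. So the mean of $\phi_k(t)$ over $\{|z|\le r\}$ is at least $t-6-r^2-o(1)$.

For $t>6$ and $r$ small, these means are therefore bounded below by a positive constant along the even integers, and are at most $o(1)$ along the odd integers.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BK} E. Bedford and M. Kalka. Foliations and complex Monge--Ampère equations. \emph{Comm. Pure Appl. Math.} 30, 1977.
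\bibitem{BB} R. Berman and S. Boucksom. Growth of balls of holomorphic sections and energy at equilibrium. \emph{Invent. Math.} 181, 2010.
\bibitem{BBGZ} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi. A variational approach to complex Monge--Ampère equations. \emph{Publ. Math. IHÉS} 117, 2013.
\bibitem{Be} B. Berndtsson. Curvature of vector bundles associated to holomorphic fibrations. \emph{Ann. of Math.} 169, 2009.
\bibitem{BMZ} J.-M. Bismut, X. Ma and W. Zhang. Asymptotic torsion and Toeplitz operators. \emph{J. Inst. Math. Jussieu} 16, 2017.
\bibitem{Br} M. Brunella. On a theorem of Sikorav. \emph{Enseign. Math.} 37, 1991.
\bibitem{BLU} D. Burns, E. Lupercio and A. Uribe. The exponential map of the complexification of Ham in the real-analytic case. arXiv:1307.0493.
\bibitem{Ch} M. Chaperon. Lois de conservation et géométrie symplectique. \emph{C. R. Acad. Sci. Paris} 312, 1991.
\bibitem{CG} N. Chriss and V. Ginzburg. \emph{Representation Theory and Complex Geometry}. Birkhäuser, 1997.
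\bibitem{De} A. Deleporte. Toeplitz operators with analytic symbols. \emph{J. Geom. Anal.} 31, 2021.
\bibitem{DL} A. Deleporte and Y. Le Floch. Regular Bohr--Sommerfeld rules for non-self-adjoint Berezin--Toeplitz operators and complex Lagrangian states. arXiv:2504.00965.
\bibitem{DZ} A. Deleporte and S. Zelditch. Real-analytic geodesics in the Mabuchi space of Kähler metrics and quantization. arXiv:2210.00763.
\bibitem{Do} S. K. Donaldson. Symmetric spaces, Kähler geometry and Hamiltonian dynamics. \emph{Amer. Math. Soc. Transl.} 196, 1999; Holomorphic discs and the complex Monge--Ampère equation. \emph{J. Symplectic Geom.} 1, 2002.
\bibitem{Ho} L. Hörmander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.
\bibitem{KMN} W. Kirwin, J. Mourão and J. Nunes. Complex symplectomorphisms and pseudo-Kähler islands in the quantization of toric manifolds. arXiv:1411.2793.
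\bibitem{MM} X. Ma and G. Marinescu. Berezin--Toeplitz quantization on Kähler manifolds. \emph{J. Reine Angew. Math.} 662, 2012.
\bibitem{Ma} T. Mabuchi. Some symplectic geometry on compact Kähler manifolds I. \emph{Osaka J. Math.} 24, 1987.
\bibitem{MS} A. Melin and J. Sjöstrand. Determinants of pseudodifferential operators and complex deformations of phase space. \emph{Methods Appl. Anal.} 9, 2002.
\bibitem{RSV} O. Rouby, J. Sjöstrand and S. V\~u Ng\d{o}c. Analytic Bergman operators in the semiclassical limit. \emph{Duke Math. J.} 169, 2020.
\bibitem{RZ1} Y. A. Rubinstein and S. Zelditch. The Cauchy problem for the homogeneous Monge--Ampère equation, I. Toeplitz quantization. \emph{J. Differential Geom.} 90, 2012.
\bibitem{RZ2} Y. A. Rubinstein and S. Zelditch. The Cauchy problem for the homogeneous Monge--Ampère equation, II. Legendre transform. \emph{Adv. Math.} 228, 2011.
\bibitem{RZ3} Y. A. Rubinstein and S. Zelditch. The Cauchy problem for the homogeneous Monge--Ampère equation, III. Lifespan. \emph{J. Reine Angew. Math.} 724, 2017.
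\bibitem{Se} S. Semmes. Complex Monge--Ampère and symplectic manifolds. \emph{Amer. J. Math.} 114, 1992.
\bibitem{Si} J.-C. Sikorav. Problèmes d'intersections et de points fixes en géométrie hamiltonienne. \emph{Comment. Math. Helv.} 62, 1987.
\bibitem{Sj} J. Sjöstrand. Singularités analytiques microlocales. \emph{Astérisque} 95, 1982.
\bibitem{Th} D. Théret. A complete proof of Viterbo's uniqueness theorem on generating functions. \emph{Topology Appl.} 96, 1999.
\bibitem{Ti} G. Tian. On a set of polarized Kähler metrics on algebraic manifolds. \emph{J. Differential Geom.} 32, 1990.
\bibitem{Vi} C. Viterbo. Symplectic topology as the geometry of generating functions. \emph{Math. Ann.} 292, 1992.
\bibitem{Wi1} E. Witten. Supersymmetry and Morse theory. \emph{J. Differential Geom.} 17, 1982.
\bibitem{Wi2} E. Witten. Analytic continuation of Chern--Simons theory. arXiv:1001.2933.
\end{thebibliography}
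\end{document}
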